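\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Time Increments and Global Rough Solutions]{Time Increments and
Global Rough Solutions\\ of the Cubic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Keel, Staffilani,
Takaoka and Tao that the defocusing cubic Schr\"odinger equation is
globally well-posed in $H^s(\R^2)$ for $s>\frac47$ and in $H^s(\R^3)$ for
$s>\frac56$. The energy is replaced by a correlation between the solution
at two nearby times, whose derivative contains three factors of the time
increment of the solution.
\end{abstract}

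\maketitle

\section{Introduction and Statement of the Result}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
 i\partial_t\phi+\Delta\phi=|\phi|^2\phi,\qquad
 \phi(0)=\phi_0\in H^s(\R^n),\qquad n=2,3.
\end{equation}
For $s>\frac n2-1$ there are local solutions, with a lifespan controlled
by $\|\phi_0\|_{H^s}$ \cite{CW}. They conserve the $L^2$ norm, and for
$s\ge1$ they also conserve the energy
\[
 E(\phi)=\int_{\R^n}\tfrac12|\nabla\phi|^2+\tfrac14|\phi|^4\,dx,
\]
which makes them global. For $s<1$ the energy may be infinite, and a
substitute is needed.

Bourgain \cite{B2,B3} split the data into low and high frequencies and
obtained global solutions for $s>\frac35$ when $n=2$ and for
$s>\frac{11}{13}$ when $n=3$. Colliander, Keel, Staffilani, Takaoka and
Tao \cite{CKSTT} lowered these thresholds to $\frac47$ and $\frac56$. They
showed that $E(I_N\phi)$ is almost conserved, where the Fourier multiplier
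$I_N$ damps the frequencies above $N$. The derivative of $E(I_N\phi)$
consists of a quartic and a sextic commutator term, and these are
estimated in $X_{s,b}$ spaces, case by case, according to the sizes of
the interacting frequencies.

Much more is now known. In the plane, corrected energies \cite{Res} and
interaction Morawetz estimates \cite{CGT} extended the range of $s$, and
Dodson \cite{D2} reached $L^2$. Wang \cite{W} has recently reproved
Dodson's theorem by combining a frequency-truncated energy with bilinear
virial identities. In three dimensions the threshold was lowered to
$\frac45$ in \cite{Mor}, to $\frac57$ in \cite{D3}, and recently to
$\frac12$ by Su and Zhao \cite{SZ}. There are also versions of the
$I$-method that treat the commutator in Strichartz spaces \cite{VZ}, or
that work in physical space by means of the heat flow, as Gavrus \cite{G}
does on the hyperbolic plane. In all of these, the energy is regularized
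in the space variable.

Our aim is a simpler proof of the theorem of \cite{CKSTT}, and we get it
by regularizing in time. For $h>0$ put
\begin{equation}\label{eh}
 e_h(t)=\im\int_{\R^n}\phi(t-h)\overline{\phi(t)}\,dx
 -\frac12\int_{t-h}^t\int_{\R^n}|\phi(\tau)|^4\,dx\,d\tau .
\end{equation}
For smooth solutions $e_h/h\to2E(\phi)$ as $h\to0$, but $e_h$ makes sense
below the energy space. A two-line computation gives
\begin{equation}\label{identity}
 e_h'(t)=\frac12\int_{\R^n}\bigl(|\phi(t-h)|^2-|\phi(t)|^2\bigr)\,
 |\phi(t-h)-\phi(t)|^2\,dx .
\end{equation}
The right side contains no derivative and no sextic term, and three of its
four factors are small. The cancellation that the $I$-method finds by
analysing a symbol is therefore present pointwise. An average of
\eqref{identity} in $h$ leads to the following result.

\begin{theorem}\label{main}
Let $n=2$ and $s>\frac47$, or let $n=3$ and $s>\frac56$. Then \eqref{nls}
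is globally well-posed in $H^s(\R^n)$. If moreover $s<1$ and
$\|\phi_0\|_{H^s}\le R$, then for all $t\ge0$
\begin{equation}\label{growth}
 \|\phi(t)\|_{H^s}\le C(s,R)(1+t)^\gamma,\qquad
 \gamma=\begin{cases}\frac{2(1-s)}{7s-4},&n=2,\\[3pt]
 \frac{1-s}{6s-5},&n=3.\end{cases}
\end{equation}
\end{theorem}

Global well-posedness means here that for every $T>0$ there is exactly one
solution in $C([0,T];H^s)$, and that it depends continuously on $\phi_0$
in that space. The exponents in \eqref{growth} are those of \cite{CKSTT},
without the arbitrarily small loss that occurs there.

The contribution of this paper is the proof; it does not reach the later
ranges quoted above. Apart from Sobolev embedding and the standard product
estimate, it takes as known only the dispersive and Strichartz estimates
in $L^4_x$. For $n=2$ it also uses one bilinear estimate, which we prove.
There is no commutator estimate, Littlewood--Paley decomposition,
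$X_{s,b}$ space, Morawetz inequality, or approximation by smooth
solutions.

Several ideas are borrowed. The strategy of almost conservation, the size
of the weight in \eqref{seminorm}, and the rescaling argument come from
\cite{CKSTT}. Formula \eqref{identity} is an analogue in time of the
energy flux formulas, cubic in spatial increments, of
Constantin--E--Titi \cite{CET} and Duchon--Robert \cite{DR} for the Euler
equations. Time derivatives were used in place of space derivatives by
Kato \cite{K}, and in modified energies above $H^1$ by Planchon, Tzvetkov
and Visciglia \cite{PTV}. Ozawa \cite{O} derived the exact conservation
laws from Duhamel's formula without smoothing the solution. We do not know
of an earlier use of \eqref{identity} as an almost conservation law.

Section \ref{sec:notation} collects the linear estimates and the local
theory. Section \ref{sec:2d} contains the part of the argument common to
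both dimensions and completes the case $n=2$. The one further estimate
needed for $n=3$ is in Section \ref{sec:3d}.

\section{Notation, Linear Estimates, and Local Solutions}
\label{sec:notation}

Implicit constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $s$.
We write
\[
 S(t)=e^{it\Delta},\qquad F(z)=|z|^2z,\qquad (f,g)=\int f\bar g\,dx,
 \qquad q=\tfrac8n,
\]
and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The norm of $L^p(\R^n)$ is
$\|\cdot\|_p$, and $L^p_JX$ stands for $L^p(J;X)$. The Fourier transform
is unitary.

Throughout, $s>\frac n4$, which holds in Theorem \ref{main}. Since
$\|f\|_4\lesssim\|f\|_{\dot H^{n/4}}$, we have $H^s\subset L^4$ and
$L^{4/3}\subset H^{-s}$. A \emph{solution} on an interval $J$ is a
function $\phi\in C(J;H^s)$ that satisfies, in $H^{-s}$,
\begin{equation}\label{duhamel}
 \phi(t)=S(t-t_0)\phi(t_0)-i\int_{t_0}^tS(t-\tau)F(\phi(\tau))\,d\tau
 \qquad(t,t_0\in J).
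\end{equation}

We use three standard estimates \cite[Chapter 2 and Appendix A]{T}. If
$(i\partial_t+\Delta)\psi=G$ on $J=[t_0,t_1]$, they read
\begin{align}
 \|S(t)f\|_4&\lesssim|t|^{-n/4}\|f\|_{4/3},\label{dispersive}\\
 \|\psi\|_{L^\infty_JL^2}+\|\psi\|_{L^q_JL^4}
 &\lesssim\|\psi(t_0)\|_2+\|G\|_{L^{q'}_JL^{4/3}},\label{strichartz}\\
 \|fg\|_{H^s}&\lesssim\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty.
 \label{product}
\end{align}
The local theory is classical \cite{K,CW}. We recall it with its proof,
which is short in our range of $s$.

\begin{lemma}\label{local}
\textup{(i)} For each $R>0$ there is $\delta_0(R)\in(0,1]$ such that all
data with $\|\phi_0\|_{H^s}\le R$ have a solution on $J=[0,\delta_0]$ with
\[
 \|\phi\|_{L^\infty_JH^s}+\|\phi\|_{L^2_JL^\infty}\lesssim R.
\]
The map $\phi_0\mapsto\phi\in C(J;H^s)$ is Lipschitz on this ball.

\textup{(ii)} For each $A>0$ there is $\delta_1(A)>0$ such that two
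solutions on $J=[t_0,t_1]$, with $|J|\le\delta_1$ and with
$L^\infty_JL^4$ norms at most $A$, satisfy
\[
 \|\phi-\psi\|_{L^q_JL^4}\lesssim\|\phi(t_0)-\psi(t_0)\|_2 .
\]
In particular, solutions are unique.
\end{lemma}

\begin{proof}
(i) Let $Y=C(J;H^s)\cap L^q_JL^\infty$. By \eqref{strichartz} and the
embedding $W^{s,4}\subset L^\infty$, we have
$\|S(t)f\|_Y\lesssim\|f\|_{H^s}$. By Minkowski's inequality, the Duhamel
integral then maps $L^1_JH^s$ to $Y$. Also \eqref{product} gives
\[
 \|F(\phi)-F(\psi)\|_{L^1_JH^s}\lesssim
 |J|^{1-n/4}\bigl(\|\phi\|_Y^2+\|\psi\|_Y^2\bigr)\|\phi-\psi\|_Y .
\]
So \eqref{duhamel} is solved by contraction in a ball of $Y$ of radius
$O(R)$. The $L^2_JL^\infty$ bound follows because $q>2$.

(ii) Apply \eqref{strichartz} to $\phi-\psi$, and absorb the term
\[
 \|F(\phi)-F(\psi)\|_{L^{q'}_JL^{4/3}}
 \lesssim A^2|J|^{1-n/4}\|\phi-\psi\|_{L^q_JL^4}.\qedhere
\]
\end{proof}

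By iteration of Lemma \ref{local}, global well-posedness follows once the
$H^s$ norm is known not to blow up in finite time. Moreover,
\eqref{duhamel}, \eqref{product} and Gronwall's inequality give
\[
 \|\phi(t)\|_{H^s}\le\|\phi_0\|_{H^s}
 \exp\Bigl(C\int_0^t\|\phi(\tau)\|_\infty^2\,d\tau\Bigr).
\]
The integral is locally bounded if $\phi$ is global in $H^{s_0}$ for some
$s_0>\frac n4$, by Lemma \ref{local}. Hence the case $s\ge1$ of Theorem
\ref{main} follows from the case $s<1$. \emph{From now on
$\frac n4<s<1$}, and it remains to prove \eqref{growth} on the lifespan of
the solution.

The last tool is a form of Bourgain's bilinear estimate \cite{B2}; compare
\cite[Lemma 3.4]{Crit}. The proof is the familiar Cauchy--Schwarz
argument, as in \cite{F}.

\begin{lemma}\label{bilinear}
Let $n=2$. For $f\in H^s$ and $g\in L^2$,
\[
 \|S(t)f\cdot S(t)g\|_{L^2(\R\times\R^2)}
 \lesssim\|f\|_{H^s}\|g\|_{H^{-1/2}}.
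\]
\end{lemma}

\begin{proof}
We may take $f,g$ to be Schwartz functions. The product is a constant
times
\[
 \iint e^{ix\cdot(\xi+\eta)-it(|\xi|^2+|\eta|^2)}
 \hat f(\xi)\hat g(\eta)\,d\xi\,d\eta .
\]
Write $\xi=\frac\zeta2+r\omega$ and $\eta=\frac\zeta2-r\omega$ with
$\omega\in\mathbb S^1$, and let
$\tau=|\xi|^2+|\eta|^2=\frac12|\zeta|^2+2r^2$. Then
$d\xi\,d\eta=\frac14\,d\omega\,d\tau\,d\zeta$. By Plancherel in
$(\tau,\zeta)$ and Cauchy--Schwarz in $\omega$, the square of the $L^2$
norm is a constant times
\[
 \iint\Bigl|\int_{\mathbb S^1}\hat f(\xi)\hat g(\eta)\,d\omega\Bigr|^2
 d\tau\,d\zeta
 \lesssim\|f\|_{H^s}^2\|g\|_{H^{-1/2}}^2\,
 \sup_{\zeta,r}\int_{\mathbb S^1}
 \frac{\langle\eta\rangle}{\langle\xi\rangle^{2s}}\,d\omega .
\]
Since $\langle\eta\rangle\le\langle\xi\rangle+2r$ and $2s>1$, the last
integral is at most $2\pi+2\int_\Gamma\langle\xi\rangle^{-2s}\,d\ell$,
where $\Gamma$ is the circle traced by $\xi$ and $d\ell$ is arc length.
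Every circle meets the disc $|\xi|\le2^k$ in length $O(2^k)$, so this is
$\lesssim\sum_{k\ge0}2^{k(1-2s)}<\infty$.
\end{proof}

\section{Almost Conservation and the Proof of Theorem \ref{main} in $\R^2$}
\label{sec:2d}

Both dimensions are treated together until the last step of this section.
We shall average $e_h$ over $h=\theta N^{-2}$, $0<\theta\le1$, against the
measure
\[
 d\nu(\theta)=(1-s)\,\theta^{-1-s}\,d\theta,\qquad\text{for which}\quad
 \int_0^1\theta\,d\nu=1 .
\]
This produces the function
\[
 \mu(r)=\int_0^1\sin(\theta r)\,d\nu(\theta)
 =(1-s)\,r^s\int_0^r\frac{\sin\tau}{\tau^{1+s}}\,d\tau .
\]
The last integral is positive for every $r\in(0,\infty]$, because the
arches of the integrand alternate in sign and decrease in area. Also
$\mu(r)/r\to1$ as $r\to0$. Hence $\mu(r)\sim\min(r,r^s)$. For $N\ge1$
define
\begin{equation}\label{seminorm}
 [f]_N^2=N^2\!\int\mu\Bigl(\frac{|\xi|^2}{N^2}\Bigr)|\hat f|^2\,d\xi
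 \sim\int\min\bigl(|\xi|^2,N^{2-2s}|\xi|^{2s}\bigr)|\hat f|^2\,d\xi
\end{equation}
and
\[
 E_N(f)=[f]_N^2+\tfrac12\|f\|_4^4 .
\]
The functional $E_N$ is continuous on $H^s$, and
\begin{equation}\label{compare}
 E_N(f)\lesssim N^{2-2s}\|f\|_{H^s}^2+\|f\|_{H^s}^4,\qquad
 \|f\|_{H^s}^2\lesssim\|f\|_2^2+E_N(f).
\end{equation}
The almost conservation law is the following. Let $\alpha=\frac32$ if
$n=2$, and $\alpha=1$ if $n=3$.

\begin{proposition}\label{almost}
Let $N,T\ge1$, and let $\phi$ be a solution on $[0,T]$ with
$E_N(\phi(t))\le1$ for all $t\in[0,T]$. Then
\[
 |E_N(\phi(T))-E_N(\phi(1))|\lesssim N^{-1/4}+TN^{-\alpha}.
\]
When $n=2$, the constant may depend on an upper bound for
$\|\phi(0)\|_2$.
\end{proposition}

The comparison starts at time $1$ only because $e_h(t)$ involves the
solution at earlier times. We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition
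\ref{almost}]
Let $\|\phi_0\|_{H^s}\le R$, and let $\phi$ be the maximal solution. The
function $\phi^\lambda(t,x)=\lambda^{-1}\phi(t/\lambda^2,x/\lambda)$ is
also a solution, with the same $L^2$ norm when $n=2$, and
\begin{equation}\label{scaling}
 E_N(\phi^\lambda(\lambda^2t))=\lambda^{n-4}E_{\lambda N}(\phi(t)).
\end{equation}
Take
\[
 \lambda=KN^\beta,\qquad\beta=\frac{1-s}{s+1-n/2},
\]
with $K=K(s,R)\ge1$ large. Then $\lambda^{-2}\le\delta_0(R)$. So Lemma
\ref{local}, \eqref{compare} and \eqref{scaling} give, for $0\le t\le1$,
\[
 E_N(\phi^\lambda(t))\le C\bigl(K^{n-2-2s}R^2+K^{n-4}R^4\bigr)
 \le\tfrac12 .
\]
If $E_N(\phi^\lambda(t))$ first reaches $1$ at time $T$, then Proposition
\ref{almost} gives $\frac12\lesssim N^{-1/4}+TN^{-\alpha}$. For
$N\ge N_0(s,R)$ this forces $T>cN^\alpha$, where $c=c(s,R)>0$. Thus
$E_N(\phi^\lambda(t))\le1$ for all $t\le cN^\alpha$ in the lifespan of
$\phi^\lambda$. By \eqref{scaling}, \eqref{compare} and conservation of
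the $L^2$ norm,
\[
 \|\phi(t)\|_{H^s}\lesssim R+\lambda^{2-n/2}\qquad\text{for }
 t\le cK^{-2}N^{\alpha-2\beta}\text{ in the lifespan of }\phi .
\]
The exponent $\alpha-2\beta$ equals $\frac{7s-4}{2s}$ for $n=2$ and
$\frac{6s-5}{2s-1}$ for $n=3$, so it is positive under the hypotheses of
the theorem. Given $t$, choose $N=C(s,R)(1+t)^{1/(\alpha-2\beta)}$ with
$C(s,R)$ large. This gives \eqref{growth}, since
$(2-\frac n2)\beta/(\alpha-2\beta)=\gamma$.
\end{proof}

For the rest of the paper $\phi$ is as in Proposition \ref{almost}. Thus
$[\phi(t)]_N\le1$ and $\|\phi(t)\|_4\le2$. We let
\[
 0<\theta\le1,\qquad h=\theta N^{-2},\qquad t\in[1,T],\qquad
 w(t)=\phi(t-h)-\phi(t).
\]
The letter $J$ denotes a closed subinterval of $[1,T]$ of length at most a
small constant $\delta\le1$. This $\delta$ and all implicit constants
depend only on $s$ and, when $n=2$, on the bound for $\|\phi(0)\|_2$.

We first show that the increment $w$ is small. By \eqref{duhamel},
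\begin{equation}\label{split}
\begin{gathered}
 w(t)=(S(-h)-1)\phi(t)+\rho(t),\\
 \rho(t)=i\int_{t-h}^tS(t-h-\tau)F(\phi(\tau))\,d\tau .
\end{gathered}
\end{equation}
Since $\|F(\phi(\tau))\|_{4/3}\le8$, the estimates \eqref{strichartz} and
\eqref{dispersive} give, respectively,
\begin{equation}\label{rho}
 \|\rho(t)\|_2\lesssim h^{1-n/8},\qquad
 \|\rho(t)\|_4\lesssim h^{1-n/4}.
\end{equation}
For the linear part we have
\begin{equation}\label{free}
 \|(S(\tau)-1)f\|_{\dot H^\sigma}\lesssim
 \theta^{(s-\sigma)/2}N^{\sigma-1}[f]_N
 \qquad(|\tau|\le h,\ -\tfrac12\le\sigma\le s).
\end{equation}
Indeed, with $r=|\xi|/N$, this follows from \eqref{seminorm} and the
inequality $r^\sigma\min(1,\theta r^2)\le\theta^{(s-\sigma)/2}\min(r,r^s)$,
which is checked separately for $r\le1$ and $r\ge1$.

\begin{proposition}\label{increments}
The increment satisfies
\[
 \|w(t)\|_4\lesssim N^{n/4-1},\qquad
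 \|w(t)\|_2\lesssim\theta^{s/2}N^{-1},\qquad
 \|w\|_{L^q_JL^4}\lesssim\theta^{s/2}N^{-1}.
\]
\end{proposition}

\begin{proof}
For the first two bounds, insert \eqref{rho} and \eqref{free} in
\eqref{split}, with $\sigma=\frac n4$ and $\sigma=0$. Note that
$h^{1-n/4}\le N^{n/4-1}$ and $h^{1-n/8}\le h^{1/2}\le\theta^{s/2}N^{-1}$.
The third bound follows from the second by Lemma \ref{local}(ii), because
$\phi(\cdot-h)$ is also a solution.
\end{proof}

Next we prove \eqref{identity} and compare $e_h$ with $E_N$.

\begin{lemma}\label{correlation}
The function $e_h$ of \eqref{eh} satisfies \eqref{identity}. In particular
\begin{equation}\label{flux}
 |e_h'(t)|\le\int\bigl(|\phi|+|w|\bigr)|w|^3\,dx .
\end{equation}
Moreover,
\begin{equation}\label{average}
 N^2\int_0^1e_{\theta/N^2}(t)\,d\nu(\theta)=E_N(\phi(t))+O(N^{-1/4}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(t)=\phi(t-h)$. By \eqref{duhamel}, both $S(-t)\psi(t)$ and
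$S(-t)\phi(t)$ are continuous in $H^s$ and $C^1$ in $H^{-s}$. So the
product rule applies to their inner product, which is $(\psi,\phi)$:
\[
 \frac d{dt}(\psi,\phi)=-i(F(\psi),\phi)+i(\psi,F(\phi))
 =i\int\bigl(|\phi|^2-|\psi|^2\bigr)\psi\bar\phi\,dx .
\]
(With $h=0$ this is the conservation of the $L^2$ norm.) Take imaginary
parts and use $2\re(\psi\bar\phi)=|\phi|^2+|\psi|^2-|w|^2$ to get
\[
 \frac d{dt}\im(\psi,\phi)=\frac12\int\bigl(|\phi|^4-|\psi|^4\bigr)\,dx
 +\frac12\int\bigl(|\psi|^2-|\phi|^2\bigr)|w|^2\,dx .
\]
The first integral is cancelled by the derivative of the second term in
\eqref{eh}. This proves \eqref{identity}, and \eqref{flux} follows from
$|\psi|^2-|\phi|^2=2\re(\bar\phi w)+|w|^2$.

For \eqref{average}, substitute $\phi(t-h)=S(-h)\phi(t)+\rho(t)$ in
\eqref{eh}:
\begin{multline*}
 e_h(t)=\int\sin(h|\xi|^2)\,|\hat\phi(t,\xi)|^2\,d\xi\\
 +\int_{t-h}^t\Bigl\{\re\bigl(F(\phi(\tau)),S(\tau-t+h)\phi(t)\bigr)
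 -\tfrac12\|\phi(\tau)\|_4^4\Bigr\}\,d\tau .
\end{multline*}
Both $\phi(\tau)$ and $S(\tau-t+h)\phi(t)$ are within $O(N^{-1/4})$ of
$\phi(t)$ in $L^4$. For the former, use Proposition \ref{increments} with
$t-\tau$ in place of $h$; for the latter, use \eqref{free} with
$\sigma=\frac n4$. By H\"older's inequality the expression in braces is
therefore $\frac12\|\phi(t)\|_4^4+O(N^{-1/4})$. Now multiply by $N^2$ and
integrate against $\nu$, recalling that $N^2h=\theta$. Fubini's theorem
applies because $\int_0^1|\sin(\theta r)|\,d\nu\lesssim r^s$ and
$\phi(t)\in H^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{almost}]
It suffices to show that
\begin{equation}\label{goal}
 \int_J\int\bigl(|\phi|+|w|\bigr)|w|^3\,dx\,dt
 \lesssim\theta^{4s/3}N^{-2-\alpha}.
\end{equation}
Indeed, $[1,T]$ splits into $O(T)$ intervals $J$, so \eqref{flux} then
gives
\[
 N^2|e_h(T)-e_h(1)|\lesssim\theta^{4s/3}\,TN^{-\alpha}.
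\]
Since $\int_0^1\theta^{4s/3}\,d\nu<\infty$, the proposition follows from
\eqref{average} at $t=1$ and $t=T$.

We now prove \eqref{goal} for $n=2$, where $q=4$. The left side is at most
\[
 \|\phi w\|_{L^2_JL^2}\|w\|_{L^4_JL^4}^2+\|w\|_{L^4_JL^4}^4 .
\]
By Proposition \ref{increments}, this is $O(\theta^{3s/2}N^{-7/2})$, which
is enough, provided that
\begin{equation}\label{gain}
 \|\phi w\|_{L^2_JL^2}\lesssim\theta^{s/2}N^{-3/2}.
\end{equation}

By \eqref{compare} and conservation of the $L^2$ norm,
$\|\phi(t)\|_{H^s}\lesssim1$. For small $\delta$, Lemma \ref{local}
therefore gives $\|\phi\|_{L^2_JL^\infty}\lesssim1$. We treat the two
terms of \eqref{split} in turn. By \eqref{rho},
\[
 \|\phi\rho\|_{L^2_JL^2}\le\|\phi\|_{L^2_JL^\infty}\|\rho\|_{L^\infty_JL^2}
 \lesssim h^{3/4}\le\theta^{s/2}N^{-3/2}.
\]

For the other term we need a bound on the nonlinearity. By Plancherel and
\eqref{seminorm},
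\[
 [f]_N^2\sim N^2\int_{|y|\le1}\|f(\cdot+y/N)-f\|_2^2\,
 \frac{dy}{|y|^{2+2s}},
\]
and so $[F(f)]_N\lesssim\|f\|_\infty^2[f]_N$. Together with
\eqref{product}, this yields
\begin{equation}\label{forcing}
 \int_J\bigl(\|F(\phi)\|_{H^s}+[F(\phi)]_N\bigr)\,dt\lesssim1 .
\end{equation}
Put $D=S(-h)-1$, which commutes with $S(t)$, and let $t_0=\min J$. Formula
\eqref{duhamel} writes $\phi$ and $D\phi$ on $J$ as superpositions of free
solutions, each multiplied by the indicator function of a time interval.
Multiply out, apply Minkowski's inequality, and drop the indicator
functions. Lemma \ref{bilinear} then gives
\begin{multline*}
 \|\phi\cdot D\phi\|_{L^2_JL^2}\lesssim
 \Bigl(\|\phi(t_0)\|_{H^s}+\int_J\|F(\phi)\|_{H^s}\,dt\Bigr)\\
 \times\Bigl(\|D\phi(t_0)\|_{H^{-1/2}}
 +\int_J\|DF(\phi)\|_{H^{-1/2}}\,dt\Bigr).
\end{multline*}
The first factor is $O(1)$ by \eqref{forcing}. The second is
$O(\theta^{s/2}N^{-3/2})$ by \eqref{forcing} and \eqref{free} with
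$\sigma=-\frac12$. This proves \eqref{gain}. Proposition \ref{almost} and
Theorem \ref{main} are thus established for $n=2$.
\end{proof}

\section{The Proof of Theorem \ref{main} in $\R^3$}\label{sec:3d}

Only \eqref{goal} is left, now with $\alpha=1$ and $q=\frac83$. The
rescaling enlarges the $L^2$ norm in this dimension, but no bound on that
norm enters Proposition \ref{increments}, Lemma \ref{correlation}, or the
argument below.

\begin{proof}[Proof of \eqref{goal} for $n=3$]
Write $\phi=\phi^{\rm low}+\phi^{\rm high}$, where $\phi^{\rm low}$ is the
part with frequencies $|\xi|\le N$. Since $s>\frac34$, Sobolev embedding
and \eqref{seminorm} give
\[
 \|\phi^{\rm low}\|_6\lesssim\|\nabla\phi^{\rm low}\|_2\lesssim1,\qquad
 \|\phi^{\rm high}\|_4\lesssim\|\phi^{\rm high}\|_{\dot H^{3/4}}
 \lesssim N^{-1/4}.
\]
Proposition \ref{increments} gives $\|w\|_2\lesssim N^{-1}$ and
$\|w\|_4\lesssim N^{-1/4}$. Hence, at each time, H\"older's inequality
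shows that
\begin{align*}
 \int\bigl(|\phi|+|w|\bigr)|w|^3\,dx
 &\le\Bigl(\|\phi^{\rm low}\|_6\|w\|_2^{1/3}
 +\bigl(\|\phi^{\rm high}\|_4+\|w\|_4\bigr)\|w\|_4^{1/3}\Bigr)
 \|w\|_4^{8/3}\\
 &\lesssim N^{-1/3}\|w\|_4^{8/3}.
\end{align*}
Integrating over $J$ and using the last bound of Proposition
\ref{increments}, we obtain
\[
 \int_J\int\bigl(|\phi|+|w|\bigr)|w|^3\,dx\,dt
 \lesssim N^{-1/3}\bigl(\theta^{s/2}N^{-1}\bigr)^{8/3}
 =\theta^{4s/3}N^{-3}.
\]
This is \eqref{goal}. Proposition \ref{almost} and Theorem \ref{main}
follow for $n=3$.
\end{proof}

\end{document}
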